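# Short-wave instability of the non-geostrophic Eady flow: existence, number of modes and growth rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The normal modes of Eady's baroclinic shear flow between rigid lids are studied for the primitive equations, without the quasi-geostrophic approximation. It is proved that there is no short-wave cutoff at any Richardson number $J>\frac14$. Beyond an explicit wavenumber every oblique wave has infinitely many unstable modes, and every zonal wave, outside a discrete set of wavenumbers, has exactly two. The first statement is extended to the non-hydrostatic equations. As $J\to\infty$, an asymptotic formula is obtained for the growth rate of the unstable edge wave, and the largest growth rate beyond the quasi-geostrophic cutoff is shown to be $\exp\{-(\frac12\pi+o(1))\sqrt J\}$ times the Coriolis frequency. The proofs combine connection formulas with Liouville–Green approximations in the complex plane.

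## 1. Introduction

Our aim is to decide whether Eady's model of baroclinic instability has a short-wave cutoff when the quasi-geostrophic approximation is not made, and to find how fast its short waves grow at large Richardson number.

The model [1] is the standard description of how cyclones and ocean eddies draw energy from a horizontal temperature gradient. It is also a test case for loss of balance, the process by which nearly geostrophic motion excites inertia–gravity waves [6].

The basic flow has velocity $(\Lambda z,0,0)$ and buoyancy $N^2z-f\Lambda y$ in the layer $0<z<H$, where $f,N,\Lambda$ are positive constants. With $D=\partial_t+\Lambda z\partial_x$, small disturbances satisfy
$$
\begin{gathered}
Du+\Lambda w-fv=-p_x,\qquad Dv+fu=-p_y,\qquad \gamma Dw=-p_z+B,\\
DB-f\Lambda v+N^2w=0,\qquad u_x+v_y+w_z=0,
\end{gathered}\tag{1.1}
$$
and $w=0$ at $z=0,H$. Here $\gamma=0$ gives the hydrostatic primitive equations and $\gamma=1$ the Boussinesq equations. We take $\gamma=0$ except in Theorem 3.2.

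For disturbances proportional to $e^{i(kx+ly-\omega t)}$ with $k>0$, put
$$
J=\frac{N^2}{\Lambda^2},\quad \nu=\frac{|l|}{k},\quad \kappa=\frac{k\Lambda H}{f},\quad \mu=\{J(1+\nu^2)\}^{1/2},\quad \zeta=\frac{k\Lambda z-\omega}{f}.
$$
Thus $J$ is the Richardson number, and $K:=\mu\kappa=(k^2+l^2)^{1/2}NH/f$ is the total wavenumber scaled by the deformation radius. For nonreal $\omega$ the unknowns $u,v,p,B$ are determined by $w$. Eliminating them gives Stone's equation [11]
$$
(1-\zeta^2)w''-2\Big(\frac1\zeta-\frac{il}{k}\Big)w'-\Big\{\mu^2\Big(1-\frac{\gamma f^2\zeta^2}{N^2}\Big)+\frac{2il}{k\zeta}\Big\}w=0 .
$$
For $\gamma=0$ the substitution $w=\{(1-\zeta)/(1+\zeta)\}^{il/(2k)}\psi$ turns this into
$$
(P\psi')'=W\psi,\qquad P=\frac1{\zeta^2}-1,\qquad W=\frac{m}{\zeta^2}-\frac{\nu^2}{1-\zeta^2},\qquad m=\mu^2-\nu^2. \tag{1.2}
$$
For $\gamma=1$ one replaces $W$ by $W-\mu^2f^2/N^2$. The singular points $\zeta=\pm1$ are the inertial levels.

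An *unstable mode* is a number $a$ with $\Im a>0$ such that some nontrivial solution of (1.2) in the upper half plane satisfies
$$
\psi(a)=\psi(a+\kappa)=0. \tag{1.3}
$$
Since (1.2) has real coefficients, such an $a$ corresponds to a solution of (1.1) with $\omega=-f\bar a$. Its growth rate is $f\,\Im a$.

In the quasi-geostrophic approximation the flow is unstable exactly when $K<K_0$, where $K_0=2.399\ldots$ solves $K_0=2\coth(K_0/2)$. In section 3 we prove that (1.1) has no such cutoff for any $J>\frac14$, and we count the unstable modes for $\kappa>2$. This rests on the connection formulas of section 2.

In section 4 we let $J\to\infty$. For fixed $\kappa>1$ and $\nu>0$ the largest growth rate has exponential order $e^{-\pi\mu}$, and we give an asymptotic formula for a mode of this order. The largest growth rate over all wave vectors beyond the cutoff is much greater, of exponential order $e^{-\pi\sqrt J/2}$. It is produced by resonances of slightly oblique waves.

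Weak instabilities beyond Eady's cutoff were found numerically by Stone [12] and Tokioka [13]. Nakamura [7] related them to the inertial levels, and computations for zonal waves ($l=0$) show a pair of such modes [16]. Molemaker, McWilliams and Yavneh [6] computed three-dimensional modes whose growth rates fall off rapidly with the Rossby number. Their work belongs to the study of the hypothesis that rotating stratified shear flows are in general ageostrophically unstable [4].

The hypergeometric solutions of Stone's equation were used by Yamanaka and Tanaka [15] and by Lott, Plougonven and Vanneste [3]. Plougonven, Muraki and Snyder [10] showed that the gravity waves attached to an Eady edge wave are exponentially small, and WKB growth rates for the flow without an upper lid are reported in [5]. Theorem 4.2 is a rigorous counterpart of these results for two lids. For horizontal shear, Vanneste and Yavneh [14] obtained exponentially small growth rates by a formal WKB analysis of resonating waves, and our lower bound in Theorem 4.3 uses the same physical mechanism.

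We know of no earlier proof that the two-lid problem has no cutoff, no count of its unstable modes, and no determination of the optimal exponent. Our results concern linear modes only, and we do not count them for $\kappa\le2$.

## 2. Connection formulas

Throughout, $J>\frac14$ and $\sigma=(\mu^2-\frac14)^{1/2}>0$. Let $\chi$ solve Legendre's equation
$$
G'=\Big(\mu^2-\frac{\nu^2}{1-\zeta^2}\Big)\chi,\qquad G=(1-\zeta^2)\chi'. \tag{2.1}
$$
Direct differentiation shows that
$$
\psi=G-m\zeta\chi\qquad\text{satisfies}\qquad P\psi'=-\nu^2\chi-mG/\zeta \tag{2.2}
$$
and solves (1.2). The map $(\chi,G)\mapsto(\psi,P\psi')$ has determinant $m^2+\nu^2>0$, so every solution of (1.2) arises in this way. Corresponding $\chi$, $G$ and $\psi$ carry the same subscript.

All solutions are holomorphic in the plane $\mathbb D$ cut along $(-\infty,-1]$ and $[1,\infty)$. On the cuts we take limits from above.

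Let $\chi_{\rm out}$ be a nonzero solution which in the upper half plane is a multiple of the Legendre function $Q^{i\nu}_{-1/2+i\sigma}$, that is, of
$$
\zeta^{-\frac12-i\sigma}(1-\zeta^{-2})^{i\nu/2}\,{}_2F_1\big(A,A+\tfrac12;1+i\sigma;\zeta^{-2}\big),\qquad A=\tfrac14+\tfrac12i(\sigma+\nu) \tag{2.3}
$$
(see [8, Eq. 14.3.7]). Applying the transformation [8, Eq. 15.8.2] on the positive imaginary axis gives
$$
\frac{\chi_{\rm out}'(0)}{\chi_{\rm out}(0)}=2i\,g(\sigma+\nu)\,g(\sigma-\nu),\qquad g(s)=\frac{\Gamma(\frac34+\frac12is)}{\Gamma(\frac14+\frac12is)} .
$$
By the reflection formula, $\arg g(s)=\frac14\pi-\arctan e^{-\pi s}$ for real $s$. Hence
$$
\frac{\chi_{\rm out}'(0)}{\chi_{\rm out}(0)}=-\lambda e^{-i\vartheta},\qquad \lambda>0,\quad 0<\vartheta<\tfrac12\pi,\quad \tan\vartheta=\frac{\cosh\pi\nu}{\sinh\pi\sigma}. \tag{2.4}
$$
Put $t=\tan\frac12\vartheta\in(0,1)$, so that
$$
t^{-1}-t=2\sinh\pi\sigma/\cosh\pi\nu. \tag{2.5}
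$$

Define real solutions $\chi_\pm$ by $\chi_\pm(0)=1$, $\chi_\pm'(0)=\pm\lambda$. Then $\chi_+(\zeta)=\chi_-(-\zeta)$. By (2.4) we may normalize $\chi_{\rm out}$, and define its companion $\chi_{\rm in}$, by
$$
\chi_{\rm out}=\chi_-+it\chi_+,\qquad \chi_{\rm in}(\zeta)=\overline{\chi_{\rm out}(-\bar\zeta)}=\chi_+(\zeta)-it\chi_-(\zeta). \tag{2.6}
$$
We work with the two ratios
$$
T=\frac{\psi_-}{\psi_+},\qquad \rho=\frac{\psi_{\rm out}}{\psi_{\rm in}}=\frac{T+it}{1-itT}. \tag{2.7}
$$
Condition (1.3) is equivalent to $T(a)=T(a+\kappa)$, and also to $\rho(a)=\rho(a+\kappa)$, as equations on the Riemann sphere. From $\psi_+(\zeta)=-\psi_-(-\zeta)$ and the Wronskian we get
$$
T(-\zeta)=\frac1{T(\zeta)},\qquad \rho(-\bar\zeta)=\frac1{\overline{\rho(\zeta)}},\qquad T'=-\frac{2\lambda(m^2+\nu^2)}{P\psi_+^2}. \tag{2.8}
$$
In particular $|\rho|=1$ on the imaginary axis, and on $(-1,1)$ the function $T$ is real and decreases between its poles.

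For $\zeta>1$, (2.3) gives $\chi_{\rm out}(-\zeta)=-ie^{\pi\sigma}\chi_{\rm out}(\zeta)$. Therefore $\psi_{\rm in}=ie^{\pi\sigma}\overline{\psi_{\rm out}}$ there. Together with (2.5), (2.7) and (2.8), this proves the following.

**Lemma 2.1.** *The function $\rho$ maps $(1,\infty)$ into the circle $C_+=\{|\rho|=e^{-\pi\sigma}\}$, maps $(-\infty,-1)$ into $C_-=\{|\rho|=e^{\pi\sigma}\}$, and maps $(-1,1)$ into the circle $C_0$ with diameter $[it,i/t]$. If $\nu=0$ then $t=e^{-\pi\sigma}$, and $C_0$ touches $C_+$ at $it$ and $C_-$ at $i/t$. If $\nu>0$ then $t>e^{-\pi\sigma}$, and $C_+$ lies in the open ring domain bounded by $C_0$ and $C_-$.*

The next two lemmas confine the unstable modes to a rectangle. For a solution $\psi$, define its flux by $\mathcal F=\Im(P\psi'\bar\psi)$.

**Lemma 2.2.** *Let $\nu=0$ or $J\ge1$. Along a horizontal line in the upper half plane, the flux of a nontrivial solution increases strictly for $\Re\zeta<0$ and decreases strictly for $\Re\zeta>0$. Every unstable mode satisfies $-\kappa<\Re a<0$.*

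*Proof.* The derivative of $\mathcal F$ along the line is $|\psi'|^2\,\Im P+|\psi|^2\,\Im W$. Since $m>0$, both $\Im P$ and $\Im W$ are negative in the first quadrant and positive in the second. For an unstable mode, $\mathcal F$ vanishes at $a$ and at $a+\kappa$. ∎

To pass around the inertial levels we use a form of Howard's substitution [2] on circles. On $\zeta=re^{i\varphi}$ with $r>1$, the function $V=(P/\zeta)^{1/2}\psi$ satisfies
$$
V_{\varphi\varphi}=UV,\qquad U=-\frac94+\frac{(\mu^2+2)\zeta^2}{\zeta^2-1}+\frac{(1+\nu^2)\zeta^2}{(\zeta^2-1)^2}. \tag{2.9}
$$
For $r\ge2$ we have $\Re\{\zeta^2/(\zeta^2-1)\}\ge\frac45$ and $|\zeta^2/(\zeta^2-1)^2|\le\frac49$. Hence
$$
\Re U\ge-\tfrac{13}{20}+(1+\nu^2)\big(\tfrac45J-\tfrac49\big). \tag{2.10}
$$

**Lemma 2.3.** *Let $\nu=0$ or $J\ge1$, and let $|\zeta|\ge2$, $\Im\zeta\ge0$. Then $|\rho(\zeta)|<1$ if $\Re\zeta>0$, and $|\rho(\zeta)|>1$ if $\Re\zeta<0$. Every unstable mode satisfies $\Im a<2$.*

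*Proof.* By (2.10), $\Re U>-1$. Suppose that $|\rho(\zeta)|=1$ with $\Re\zeta>0$. Then $\rho(-\bar\zeta)=\rho(\zeta)$ by (2.8), so a nontrivial solution vanishes at both ends of the circular arc from $\zeta$ to $-\bar\zeta$. It follows that $\int(|V_\varphi|^2+|V|^2\,\Re U)\,d\varphi=0$ over an interval of length at most $\pi$. This contradicts Wirtinger's inequality.

Since $|\rho|<1$ on $[2,\infty)$, the first assertion follows by connectedness, and the second then follows from (2.8). If a mode had $\Im a\ge2$, Lemma 2.2 would give $|\rho(a+\kappa)|<1<|\rho(a)|$, which is impossible. ∎

## 3. Existence and number of unstable modes

When $\kappa>2$, the layer is thicker than the distance between the two inertial levels. For real $a$, at least one of $a$ and $a+\kappa$ then lies outside $[-1,1]$, and Lemma 2.1 controls the dispersion relation on the real axis.

For $\nu=0$, every solution behaves at $\pm1$ like a regular function plus a regular multiple of a logarithm. It therefore has only finitely many zeros in a bounded real interval. Consequently the set
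$$
\mathcal E=\{\zeta_2-\zeta_1:\ -1<\zeta_1\le0,\ \ \zeta_2>1,\ \ \psi_-(\zeta_1)=\psi_-(\zeta_2)=0\},
$$
which depends only on $J$, has no finite accumulation point. Our first main result is as follows.

**Theorem 3.1.** *Let $J>\frac14$ and $\kappa>2$.*

*(i) If $\nu>0$, there are infinitely many unstable modes.*

*(ii) If $\nu=0$ and $\kappa\notin\mathcal E$, there are exactly two unstable modes, counted with multiplicity.*

*Proof of (i).* At $\zeta=-1$, equation (1.2) has Frobenius solutions $\psi_{1,2}=(1+\zeta)^{\pm i\nu/2}\{1+O(1+\zeta)\}$, which are complex conjugates on $(-1,1)$. Thus $\psi_1/\psi_2=X^{i\nu}$, where $X(\zeta)=(1+\zeta)\{1+O(1+\zeta)\}$ is holomorphic near $-1$ and real on the real axis.

Write $\rho=M(X^{i\nu})$, with $M$ a Möbius map. By Lemma 2.1, $M$ takes the circles of radii $1$ and $e^{-\pi\nu}$ about the origin to $C_0$ and $C_-$. Since $\kappa-1>1$, we have $\rho(\kappa-1)\in C_+$, and $C_+$ lies between $C_0$ and $C_-$. Hence $S(a)=M^{-1}(\rho(a+\kappa))$, continued from above, is holomorphic near $a=-1$ and satisfies
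$$
e^{-\pi\nu}<|S(-1)|<1. \tag{3.1}
$$
Fix a branch of $\log S$. For each large integer $n$, Rouché's theorem gives a solution $a_n$ of
$$
X(a)=\exp\{-2\pi n/\nu-(i/\nu)\log S(a)\},
$$
and $a_n\to-1$. The imaginary part of the exponent at $a_n$ tends to $-\nu^{-1}\log|S(-1)|$, which lies in $(0,\pi)$ by (3.1). So for large $n$ we have $\Im a_n>0$ and $X(a_n)^{i\nu}=S(a_n)$. The latter equation is $\rho(a_n)=\rho(a_n+\kappa)$. ∎

*Proof of (ii).* We first show that $\psi_{\rm out}$ has exactly one zero in the upper half plane.

Put $r=G_{\rm out}/\chi_{\rm out}$. By (2.3), $r\sim(\frac12+i\sigma)\zeta$ as $\zeta\to\infty$. The quantity $\Im(G_{\rm out}\bar\chi_{\rm out})$ is constant on each of $(-\infty,-1)$, $(-1,1)$ and $(1,\infty)$. By this asymptotic relation and (2.4), its signs there are $-,+,+$. So $\chi_{\rm out}$ has no real zeros. It also has logarithmic singularities at both $\pm1$, because a solution regular at one of these points is a multiple of a real solution.

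Now $\chi_{\rm out}$ is a multiple of $Q_{-1/2+i\sigma}$, which depends continuously on $\sigma\ge0$. For $\sigma=0$ the formula
$$
Q_{-1/2}(\zeta)=\int_0^\pi(2\zeta-2\cos s)^{-1/2}\,ds
$$
shows that there are no zeros in the closed upper half plane, and that $Q_{-1/2}$ is unbounded at $\pm1$. As $\sigma$ increases, zeros cannot enter through the real axis or through $\pm1$, nor, by (2.3), from infinity. Hence $\chi_{\rm out}$ has no zeros in the upper half plane.

The function $h=\psi_{\rm out}/\chi_{\rm out}=r-m\zeta$ is therefore holomorphic there and continuous up to the real axis. It satisfies $h(\mp1)=\pm m$, and $\Im h$ has the signs $-,+,+$ on the three intervals. At infinity $h\sim(\frac12-m+i\sigma)\zeta$. Let $\beta\in(0,\pi)$ be the argument of this coefficient. The changes of $\arg h$ along the three intervals and along a large semicircle are $\pi-\beta$, $\pi$, $\beta-\pi$ and $\pi$. Their sum is $2\pi$, so $\psi_{\rm out}$ has exactly one zero $\zeta_*$.

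Since $\psi_{\rm out}\sim{\rm const}\cdot\zeta^{1/2-i\sigma}$, its flux has a positive limit as $\Re\zeta\to+\infty$ along a horizontal line. By Lemma 2.2 the flux is positive for $\Re\zeta\ge0$, so $\Re\zeta_*<0$. By Lemma 2.3, $|\zeta_*|<2$. Thus in the upper half plane $\rho$ has the single zero $\zeta_*$ and the single pole $-\bar\zeta_*$.

All unstable modes lie in the rectangle $\Sigma=\{-\kappa<\Re a<0,\ 0<\Im a<2\}$. Put
$$
R(a)=\rho(a+\kappa)/\rho(a).
$$
In $\Sigma$ the numerator has no zero and the denominator has no pole. So the modes are the zeros of $1-R$, and $R$ has exactly two poles, at $\zeta_*$ and $-\bar\zeta_*-\kappa$. Also $R$ is continuous on $\partial\Sigma$, because $\rho$ has finite nonzero limits at $\pm1$.

On the top and the vertical sides of $\Sigma$ we have $|R|<1$, by Lemma 2.3 and because $|\rho|=1$ on the imaginary axis. On the bottom side there are two cases, which cover it since $\kappa>2$.

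- If $a+\kappa\ge1$, then $|\rho(a+\kappa)|=e^{-\pi\sigma}\le|\rho(a)|$ by Lemma 2.1. Here $R(a)=1$ would force $-1<a\le0$ and $\rho(a)=\rho(a+\kappa)=it$. Then $T$ vanishes at both points, so $\kappa\in\mathcal E$.
- If $a\le-1$, the reflection $a\mapsto-\kappa-a$ and (2.8) reduce matters to the first case.

Hence $|R|\le1$ and $R\ne1$ on $\partial\Sigma$, so $\Re(1-R)>0$ there. By the argument principle $1-R$ has as many zeros as poles in $\Sigma$, namely two. ∎

The hydrostatic approximation is doubtful for very short waves. Part (i) does not depend on it.

**Theorem 3.2.** *Let $\gamma=1$, $f\le N/4$, $J\ge3$, $\kappa>2$ and $\nu>0$. Then there are infinitely many unstable modes.*

*Proof.* The modified equation has the same exponents at $\pm1$ as (1.2). It is even in $\zeta$ with exponents $0$ and $3$ at the origin, so its solutions are still holomorphic in $\mathbb D$. The flux of a solution takes constant values $\mathcal F_-,\mathcal F_0,\mathcal F_+$ on $(-\infty,-1)$, $(-1,1)$, $(1,\infty)$.

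Expand a nontrivial solution in the Frobenius basis $(1-\zeta)^{\pm i\nu/2}(1+\cdots)$ at $1$, with coefficients $d_1,d_2$. Then
$$
\mathcal F_0=\nu(|d_2|^2-|d_1|^2)>\nu(e^{-\pi\nu}|d_2|^2-e^{\pi\nu}|d_1|^2)=\mathcal F_+ .
$$

Next, the function $U$ in (2.9) acquires the extra term $\mu^2(f/N)^2\zeta^4/(1-\zeta^2)$. On $|\zeta|=2$ its modulus is at most $\mu^2/3$, so (2.10) and $J\ge3$ give $\Re U>0$. Hence $\Re(V_\varphi\bar V)$ increases strictly on $[0,\pi]$. Its values at $0$ and $\pi$ are $\mathcal F_+$ and $-\mathcal F_-$, so $\mathcal F_++\mathcal F_-<0$.

The solution vanishing at $\kappa-1$ has $\mathcal F_+=0$, and therefore $\mathcal F_0>0>\mathcal F_-$. Write it as $c_1\psi_1+c_2\psi_2$ in the Frobenius basis at $-1$. Then
$$
\mathcal F_0=\nu(|c_1|^2-|c_2|^2),\qquad \mathcal F_-=\nu(e^{-\pi\nu}|c_1|^2-e^{\pi\nu}|c_2|^2),
$$
so $e^{-\pi\nu}<|c_2/c_1|<1$. Let $S(a)$ be the value of $-c_2/c_1$ for the solution vanishing at $a+\kappa$. Then (3.1) holds, and the proof of Theorem 3.1(i) applies. ∎

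## 4. Liouville–Green approximations and growth rates

We now let $J\to\infty$. The letters $c,C$ denote positive constants independent of $J$, and also of $\nu$ unless $\nu$ is said to be fixed.

With $\zeta=\sin\theta$, the domain $\mathbb D$ corresponds to the strip $|\Re\theta|<\frac12\pi$. The function $Y=(\cos\theta)^{1/2}\chi$ satisfies
$$
Y_{\theta\theta}=\{\sigma^2-(\nu^2+\tfrac14)\sec^2\theta\}Y. \tag{4.1}
$$

We use the following error bound [9, Chap. 6, Thm. 11.1]. Let $E$ and $E_1$ be holomorphic in a simply connected domain, with $E\ne0$, and let $\xi=\int E^{1/2}d\theta$. Then $Y_{\theta\theta}=(\sigma^2E+E_1)Y$ has a solution
$$
Y=E^{-1/4}e^{-\sigma\xi}(1+\epsilon),\qquad |\epsilon|\le e^{\mathcal V/\sigma}-1 .
$$
Here $\mathcal V$ is the variation of $\int\{E^{-1/4}(E^{-1/4})''-E_1E^{-1/2}\}d\theta$ along a progressive path from a fixed reference point, possibly at infinity, to $\theta$. A path is *progressive* if $\Re\xi$ does not increase along it.

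Put $\eta=\nu^2/\sigma^2$, and note that $\eta\le1/J$. Define
$$
q=(1-\zeta^2-\eta)^{1/2},\qquad \xi(\zeta)=\int_0^\zeta\frac{q(s)}{1-s^2}\,ds .
$$

**Lemma 4.1.** *(a) As $J\to\infty$, uniformly for $\nu\ge0$ and for $\zeta$ in a compact subset of $\mathbb D$,*
$$
\chi_\pm=\Big(\frac{q(0)}{q}\Big)^{1/2}e^{\pm\sigma\xi}\{1+O(\sigma^{-1})\},\qquad \frac{G_\pm}{\chi_\pm}=\pm\sigma q+O(1). \tag{4.2}
$$
*(b) Let $\nu\ge0$ and $\kappa>1$ be fixed, and continue $\rho$ across $(1,\infty)$ from above. Then, uniformly in a fixed neighbourhood of $\kappa$,*
$$
\rho(\zeta)=e^{-\pi\sigma}\exp(-2i\sigma\operatorname{arccosh}\zeta)\{1+O(\sigma^{-1})\}. \tag{4.3}
$$

*Proof.* (a) Take $E=1-\eta\sec^2\theta$ and $E_1=-\frac14\sec^2\theta$, with reference point $\frac12\pi+i\infty$. Our path descends vertically to $\frac12\pi+i$ and then runs straight to $\theta$.

On the vertical part $E>0$, so $\Re\xi$ is constant. The straight part stays a fixed distance from $\pm\frac12\pi$ and heads left with bounded slope. Since $E\to1$ uniformly on it, it is progressive for large $J$. The variation $\mathcal V$ is uniformly bounded.

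By its behaviour at infinity, the resulting solution corresponds to a multiple of $\chi_{\rm out}$. Now $\chi_{\rm out}(0)=1+it$, and $t=O(e^{-\pi\sigma/2})$ by (2.5). Hence $\chi_{\rm out}$ has the approximation stated for $\chi_-$. By (2.6),
$$
\chi_-(\zeta)=\tfrac12\{\chi_{\rm out}(\zeta)+\overline{\chi_{\rm out}(\bar\zeta)}\},\qquad \chi_+(\zeta)=\chi_-(-\zeta).
$$
This gives the first formula in (4.2). The second follows by Cauchy's estimate.

(b) Take $E=1$ and $E_1=-(\nu^2+\frac14)\sec^2\theta$. Vertical paths from infinity are progressive. They give $Y_{\rm out}=e^{-\sigma\theta}\{1+O(\sigma^{-1})\}$ for $|\Re\theta|\le\pi$, $\Im\theta\ge c$, where the path down the imaginary axis to $0$ fixes the constant factor. By (2.6), $Y_{\rm in}=e^{\sigma\theta}\{1+O(\sigma^{-1})\}$ in the same region.

Near $\zeta=\kappa$ both solutions satisfy $G/\chi=O(\sigma)$, so $\psi=-m\zeta\chi\{1+O(\sigma^{-1})\}$. There $\theta=\frac12\pi+i\operatorname{arccosh}\zeta$, and (4.3) follows. ∎

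From (2.2) and (4.2), on compact subsets of $\mathbb D$,
$$
T=e^{-2\sigma\xi}\,\frac{m\zeta+\sigma q+O(1)}{m\zeta-\sigma q+O(1)}\,\{1+O(\sigma^{-1})\}. \tag{4.4}
$$
Uniformly in $\nu$ we have $m/\sigma^2\to1$, $q\to(1-\zeta^2)^{1/2}$ and $\xi\to\arcsin\zeta$. Hence, locally uniformly in the spherical metric,
$$
T(Z/\sigma)\to T_0(Z):=e^{-2Z}\,\frac{Z+1}{Z-1}. \tag{4.5}
$$
So $T$ has a simple real pole $\zeta_e\sim1/\sigma$ and a simple zero at $-\zeta_e$. These are the two Eady edge waves.

For fixed $\nu$, the error in (4.5) is $O(\sigma^{-1})$ near $Z=-1$, and $T_0'(-1)=-\frac12e^2$. Therefore
$$
\zeta_e=\sigma^{-1}+O(\sigma^{-2}),\qquad T(-\zeta_e+d)=-\tfrac12e^2\sigma d\,\{1+O(\sigma^{-1})\}\quad(|d|\le\sigma^{-2}). \tag{4.6}
$$
Fix $\kappa>1$ as well. By (2.5) and (2.7), $T=(\rho-it)/(1+it\rho)$ with $t=e^{-\pi\sigma}\cosh\pi\nu\,\{1+O(e^{-2\pi\sigma})\}$. So (4.3) gives, for $|d|\le\sigma^{-2}$,
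$$
T(\kappa-\zeta_e+d)=e^{-\pi\sigma}\{e^{-i\Phi}-i\cosh\pi\nu+O(\sigma^{-1})\},\qquad \Phi=2\sigma\operatorname{arccosh}\kappa-\frac{2}{\sqrt{\kappa^2-1}} .
$$
Equating this with (4.6) and applying Rouché's theorem on $|d|=\sigma^{-2}$, we obtain the growth rate of the edge wave.

**Theorem 4.2.** *Let $\nu\ge0$ and $\kappa>1$ be fixed. For large $J$ the equation $T(a)=T(a+\kappa)$, with its right side continued from above, has exactly one root with $|a+\zeta_e|\le\sigma^{-2}$. This root satisfies*
$$
\Im a=\frac{2e^{-\pi\sigma}}{e^2\sigma}\big\{\cosh\pi\nu+\sin\Phi+O(\sigma^{-1})\big\}.
$$
*It is an unstable mode whenever the expression in braces is positive. In particular it is one for all large $J$ if $\nu>0$.*

Finally we consider all wave vectors beyond the cutoff at once. Fix $K_1>K_0$. Let $\varepsilon_*(J)$ be the supremum of $\Im a$ over all unstable modes, for all $\nu\ge0$ and $\kappa>0$ with $\mu\kappa\ge K_1$.

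**Theorem 4.3.** *(i) We have*
$$
\lim_{J\to\infty}\frac{\log\varepsilon_*(J)}{\sqrt J}=-\frac\pi2 .
$$
*(ii) Let $0<s_0<1$. For large $J$ there is no unstable mode with $K\ge K_1$ and $\kappa\le s_0$.*

*(iii) For fixed $\nu>0$ and $\kappa>1$, the supremum of $\Im a$ over the unstable modes is $\exp\{-(\pi+o(1))\sigma\}$.*

*Proof.* Fix $s_0\in(0,1)$ and numbers $0<L<L'<\arcsin s_0$. We apply Lemma 4.1(a) on a rectangle slightly larger than $\{|\Re\zeta|\le s_0,\ |\Im\zeta|\le2\}$. There $\Re\xi'\ge c$, and $\Re\xi=0$ on the imaginary axis, so $\Re\xi\ge c\,\Re\zeta$ in the right half. By (4.4), in that half
$$
|T(\zeta)|\le\{1+o(1)\}e^{-2c\sigma\Re\zeta}\qquad\text{whenever }\sigma|\zeta|\to\infty. \tag{4.7}
$$

*Step 1: a bound to the right of the rectangle.* We claim that for large $J$
$$
|T(s+i\varepsilon)|\le C\varepsilon^{-1}\exp\{-2\sigma\,\Re\xi(s_0+i\varepsilon)\}\qquad(s\ge s_0,\ 0<\varepsilon\le2). \tag{4.8}
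$$
Let $\zeta_0=s_0+i\varepsilon$ and $\Pi_\pm=P\psi_\pm'/\psi_\pm$. By (2.2) and (4.2), $\Pi_\pm/\sigma\to\pm(1-\zeta^2)^{1/2}/\zeta^2$ uniformly near the segment $s_0+i[-2,2]$.

The function $(1-\zeta^2)^{1/2}/\zeta^2=\zeta^{-1}P^{1/2}$ has negative imaginary part in the first quadrant, since both factors have argument in $(-\frac12\pi,0)$. Its derivative at $s_0$ is negative. As $\Pi_+$ is real on the real axis and the derivatives also converge, we obtain
$$
\Im\Pi_+(\zeta_0)\le-c\sigma\varepsilon .
$$

We may assume $T(s+i\varepsilon)\ne0$. The solution $\psi=\psi_+-\psi_-/T(s+i\varepsilon)$ vanishes at $s+i\varepsilon$, so by Lemma 2.2 its flux at $\zeta_0$ is nonnegative. Put $\tau=-T(\zeta_0)/T(s+i\varepsilon)$. If $|\tau|\le\frac12$, then at $\zeta_0$
$$
0\le\Im\frac{P\psi'}{\psi}=\Im\Big\{\Pi_++(\Pi_--\Pi_+)\frac{\tau}{1+\tau}\Big\}\le-c\sigma\varepsilon+C\sigma|\tau| .
$$
So $|\tau|\ge c\varepsilon$ in all cases. Applying (4.4) at $\zeta_0$ gives (4.8).

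*Step 2: location of the modes.* Take any sequence of unstable modes with $J\to\infty$ and $K\ge K_1$. We pass to subsequences freely. Put
$$
\varepsilon=\Im a,\qquad b=a+\kappa,\qquad b'=-\bar a .
$$
By Lemmas 2.2 and 2.3, $b$ and $b'$ lie in the first quadrant at height $\varepsilon<2$. By (2.8) the dispersion relation reads
$$
1/T(b')=\overline{T(b)}. \tag{4.9}
$$
The reflection $a\mapsto-\kappa-\bar a$ preserves modes and interchanges $b$ and $b'$. So we may assume $\Re b\ge\Re b'$, and then $\Re b\ge\kappa/2$.

We claim that $\Re b>s_0$ for large $J$. Suppose instead that $\Re b\le s_0$ along the sequence. Then $\limsup|T(b)|<1$. Indeed, if $\sigma|b|\to\infty$ this follows from (4.7). If $\sigma b\to Z$, then $\Re Z\ge K_1/2$, and
$$
|T_0(Z)|\le T_0(\Re Z)<T_0(K_0/2)=1 .
$$
By (4.9), $\liminf|T(b')|>1$. So (4.7) shows that $\sigma b'$ is bounded, say $\sigma b'\to Z'$.

Since $\bar b=\kappa-b'$, the point $\sigma b'$ is a nonreal zero of
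$$
\mathcal H(Z)=1/T(Z/\sigma)-T(\kappa-Z/\sigma),
$$
a function which is real on the real axis. We may assume $\sigma\kappa\to K_\infty\in[K_1,\infty]$. Near $Z'$, $\mathcal H$ converges uniformly to $1/T_0(Z)-T_0(K_\infty-Z)$, where by (4.7) the last term is $0$ if $K_\infty=\infty$.

If $K_\infty=\infty$, the only zero of the limit is the simple zero $Z=1$. Otherwise its zeros satisfy Eady's relation
$$
Z(K_\infty-Z)=K_\infty\coth K_\infty-1 .
$$
The discriminant is $(K_\infty-2\coth\frac12K_\infty)(K_\infty-2\tanh\frac12K_\infty)$, which is positive because $K_\infty>K_0$. In either case $Z'$ is a simple real zero. By Hurwitz's theorem $\mathcal H$ has only one zero near $Z'$, and by symmetry that zero is real. This contradiction proves the claim. Since $\kappa>\Re b$, it also proves (ii).

*Step 3: upper bounds.* Suppose in addition that $\varepsilon\ge e^{-2\sigma L}$ along the sequence. Then the right side of (4.8) tends to $0$. Indeed, if $\varepsilon\to0$ then $\Re\xi(s_0+i\varepsilon)\to\arcsin s_0>L$, and if $\varepsilon$ is bounded below we use $\Re\xi\ge cs_0$.

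Hence $T(b)\to0$, and $T(b')\to\infty$ by (4.9). Now (4.8), (4.7) and (4.5) show in turn that $\Re b'<s_0$, that $\sigma b'$ is bounded, and that $\sigma b'\to1$. In particular $\varepsilon\to0$. Because the pole $\zeta_e$ is real and simple,
$$
c\sigma\varepsilon\le c\sigma|b'-\zeta_e|\le|1/T(b')|=|T(b)|\le\varepsilon^{-1}e^{-2\sigma L'} \tag{4.10}
$$
for large $J$. This gives $\varepsilon\le e^{-\sigma L'}$.

It follows that, for large $J$, every unstable mode with $K\ge K_1$ has $\varepsilon\le e^{-\sigma L}$. Since $\sigma^2\ge J-\frac14$ and $L$ can be taken arbitrarily close to $\frac12\pi$, this is the upper bound in (i).

If $\nu$ and $\kappa>1$ are fixed, the same argument gives $b=\kappa+O(\sigma^{-1})$. Then $T(b)=O(e^{-\pi\sigma})$ by (4.3), and (4.10) yields $\varepsilon=O(e^{-\pi\sigma})$. This contradicts $\varepsilon\ge e^{-2\sigma L}$, as $2L<\pi$. So all modes have $\varepsilon<e^{-2\sigma L}$ for large $J$. With Theorem 4.2 this proves (iii).

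*Step 4: the lower bound in (i).* Fix $\nu>0$ and any sequence $J\to\infty$. We shall tune $\kappa$ so that the edge wave resonates with a gravity wave trapped just below the inertial level.

Put $\zeta=1-X/\sigma^2$. In this variable (2.1) tends to
$$
(X\chi_X)_X=\Big(\frac12-\frac{\nu^2}{4X}\Big)\chi .
$$
Its Frobenius solutions $\chi_{1,2}=X^{\pm i\nu/2}\{1+O(X)\}$ therefore converge to $X^{\pm i\nu/2}\,{}_0F_1(;1\pm i\nu;X/2)$. For these solutions $G=O(1)$, whereas $m\to\infty$. Hence, near small positive $X$, the ratio $\Omega=\psi_1/\psi_2$ converges locally uniformly to a function $\Omega_0=X^{i\nu}\{1+O(X)\}$. Also $|\Omega|=1$ on $(-1,1)$, and $|\Omega|=e^{\pi\nu}$ on $(1,\infty)$.

Write $e^{\pi\sigma}T=M_J(\Omega)$, with $M_J$ a Möbius map. It takes the unit circle to the extended real line. By Lemma 2.1, (2.5) and (2.7), it takes the circle $|\Omega|=e^{\pi\nu}$ to a circle converging to the one with centre $-i\cosh\pi\nu$ and radius $1$. Since $\nu>0$, this limit circle does not meet the real line.

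The images of two concentric circles determine a Möbius map up to a preceding rotation. So along a subsequence $M_J$ converges to a Möbius map $M$ taking the unit circle to the extended real line. As $X\downarrow0$, $\Omega_0$ goes round the unit circle infinitely often, with nonzero derivative. Therefore $M\circ\Omega_0$ has a simple pole at some $X_*>0$.

By Hurwitz's theorem and symmetry, $T$ has a simple real pole $\zeta_g=1-\{X_*+o(1)\}\sigma^{-2}$, and
$$
T(\zeta_g+d)=\frac{c_*e^{-\pi\sigma}}{\sigma^2d}\{1+o(1)\}\qquad(|d|\le\sigma^{-3}).
$$
Here $c_*$ is a nonzero constant. It is positive because $T$ decreases on $(-1,1)$.

Choose $\kappa=\zeta_g+\zeta_e$, so that $K=\mu\kappa\to\infty$, and put $a=-\zeta_e+d$. By (4.6), the equation $T(a)=T(a+\kappa)$ becomes
$$
d^2=-2e^{-2}c_*\,\sigma^{-3}e^{-\pi\sigma}\{1+o(1)\}.
$$
Rouché's theorem gives an unstable mode with
$$
\Im a\sim(2c_*)^{1/2}e^{-1}\sigma^{-3/2}e^{-\pi\sigma/2}.
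$$
The sequence was arbitrary, so
$$
\liminf_{J\to\infty}J^{-1/2}\log\varepsilon_*(J)\ge-\tfrac12\pi(1+\nu^2)^{1/2}.
$$
Letting $\nu\to0$ completes the proof. ∎
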